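\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gc}{\mathfrak c}
\newcommand{\kM}{\mathcal M}
\newcommand{\kN}{\mathcal N}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\su}{\mathrm s}

\begin{document}

\title{The Trotter--Kato product formula\\ without semiboundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Trotter--Kato product formula, form sums,
Julia--Carath\'eodory theorem, Haagerup $L^p$-spaces, R\'enyi divergences

\medskip
\noindent{\bf Subject classification:} Primary 47D06, 47A55, 46L52;
Secondary 47B25, 81P17

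\medskip
\noindent{\bf Abstract:} Let $A$ and $B$ be self-adjoint operators, not necessarily
bounded from below, and suppose only that $e^{-aA}e^{-aB}$ is bounded for one
$a>0$. We prove that the sums of their spectral truncations converge to a closed
semibounded form, and that the associated operator $C$ satisfies
\[
\lim_{n\to\infty}\bigl(e^{-tA/n}e^{-tB/n}\bigr)^nh=e^{-tC}h
\]
for all $h$ in the closure of the form domain. The method also yields a
Lie--Trotter formula for arbitrary normal states on a von Neumann algebra of any
type. For $0<\alpha<1$ the limit
\[
\rho=\lim_{n\to\infty}\bigl(\psi^{\alpha/n}\varphi^{(1-\alpha)/n}\bigr)^n
\]
exists in norm and is characterized by the relative entropy identity
$D(\cdot\|\rho)=\alpha D(\cdot\|\psi)+(1-\alpha)D(\cdot\|\varphi)$. We also
determine the limit $z\to\infty$ of the $\alpha$-$z$-R\'enyi divergences for every
$\alpha$, and we perturb normal states by unbounded operators without assuming
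essential self-adjointness.

\section{Introduction}

This paper removes the semiboundedness assumption from the Trotter--Kato product
formula. The question matters in quantum statistical mechanics and field theory,
where one has to add modular Hamiltonians, that is, logarithms of densities and of
modular operators. These are as a rule unbounded in both directions.

We begin with what is known. Trotter \cite{Tro59} proved the formula
\begin{equation}\label{1.1}
\lim_{n\to\infty}\bigl(e^{-tA/n}e^{-tB/n}\bigr)^nh=e^{-tC}h
\end{equation}
when $-A$, $-B$ and $-C=-\overline{A+B}$ generate contraction semigroups.
Chernoff \cite{Che74} reduced such formulas to resolvent convergence and proposed
them as a way to define sums of unbounded operators. For semibounded self-adjoint
operators the final word is due to T.~Kato \cite{Ka78}: formula \eqref{1.1} always
holds, with $C$ the form sum, on the closure of the common form domain, and the
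limit is zero on the orthogonal complement. Convergence takes place in trace norm
for Gibbs semigroups \cite{NZ90,Hi95}. Continuing work of Cachia \cite{Ca05},
Exner and Neidhardt \cite{EN09} obtained the imaginary time version of \eqref{1.1}
in the $L^2$-mean, for non-negative $A$ and $B$ with densely defined form sum.

If $A$ or $B$ is not bounded from below, the sum of the forms need not be closed,
and the proof in \cite{Ka78}, which uses that each factor is a contraction, is not
available. Particular cases can be treated by means of additional structure, for
instance hypercontractivity \cite{SH72}. Segal's lemma and the Golden--Thompson
inequality, which rest on \eqref{1.1}, are accordingly stated for semibounded
operators, see the recent survey \cite{DG26}. The first question we answer is
whether the products in \eqref{1.1} converge as soon as they are bounded operators.

The same obstacle arises in a general von Neumann algebra $\kM$, where a normal
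state $\varphi$ is represented by an unbounded Haagerup density. Araki
\cite{Ar73} constructed $\exp(\log\varphi-V)$ for bounded $V$. Donald \cite{Do90}
gave a variational definition for $V$ bounded from below, and Jen\v cov\'a
\cite{Je23} treated an exponential Orlicz class. Derezi\'nski, Jak\v si\'c and
Pillet \cite{DJP03} admitted unbounded $V$ with $\varphi(e^{-V})<\infty$, under two
assumptions of essential self-adjointness. The multivariate Golden--Thompson
inequalities of \cite{JL20,Ho21} likewise involve one state and bounded
perturbations. To our knowledge it has remained open whether the Lie--Trotter
products of two arbitrary normal states converge.

A closely related problem concerns the $\alpha$-$z$-R\'enyi divergences
$(\alpha-1)^{-1}\log Q_{\alpha,z}$, where
\[
Q_{\alpha,z}(\psi\|\varphi)=
\tr\bigl(\varphi^{(1-\alpha)/2z}\psi^{\alpha/z}\varphi^{(1-\alpha)/2z}\bigr)^z .
\]
For matrices, the Lie--Trotter formula \cite{AD15} and the variational formula for
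the log-Euclidean divergence \cite{MO17} give
\begin{equation}\label{1.2}
\lim_{z\to\infty}\log Q_{\alpha,z}(\psi\|\varphi)=
-\inf_{\omega}\bigl\{\alpha D(\omega\|\psi)+(1-\alpha)D(\omega\|\varphi)\bigr\}.
\end{equation}
Here $D$ is the relative entropy and $\omega$ runs over the states with
$D(\omega\|\psi)<\infty$. S.~Kato and Ueda \cite{KU23} defined $Q_{\alpha,z}$ on
von Neumann algebras. Monotonicity in $z$, proved by S.~Kato \cite{SKa23} and by
Hiai and Jen\v cov\'a \cite{HJ24}, shows that the limit exists but does not
identify it. We prove that \eqref{1.2} holds on every von Neumann algebra, unless
$Q_{\alpha,z}$ is infinite for all large $z$.

In all the proofs we regard the product as one bounded holomorphic function of time
and study it at the boundary point $0$. The Julia--Carath\'eodory theorem then
supplies a monotonicity which takes the place of positivity of $A$ and $B$.
Section~2 contains the theorem for operators and Section~3 its proof. Normal states
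are treated in Section~4. In Section~5 we prove \eqref{1.2}, construct perturbed
states and give examples.

\section{The main result}

Let $A$ and $B$ be self-adjoint operators in a Hilbert space $\gH$, whose scalar
product is linear in the first argument. We call the pair $(A,B)$ \emph{stable} if
there are $a>0$ and $b\in\bR$ such that $e^{-aB}$ maps its domain into
$\dom(e^{-aA})$ and
\begin{equation}\label{2.1}
\|e^{-aA}e^{-aB}h\|\le e^{ab}\|h\|,\qquad h\in\dom(e^{-aB}).
\end{equation}
Put $\Sigma:=\{\zeta\in\mathbb C:0<\real\zeta<a\}$. If $h$ and $k$ have compact
spectral support with respect to $B$ and $A$, respectively, the three lines theorem
applies to $(e^{-\zeta B}h,e^{-\bar\zeta A}k)$. It shows that
\[
F(\zeta):=\overline{e^{-\zeta A}e^{-\zeta B}},\qquad\zeta\in\overline\Sigma,
\]
is everywhere defined with $\|F(\zeta)\|\le e^{b\real\zeta}$. The function $F$ is
weakly continuous on $\overline\Sigma$ and holomorphic in $\Sigma$. The symmetrized
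product $e^{-tB/2}e^{-tA}e^{-tB/2}$ has the bounded extension
$\widetilde F(t):=F(t/2)^*F(t/2)$. For a self-adjoint operator $X$ we denote by
\[
X_N:=\max\{-N,\min\{X,N\}\},\qquad N>0,
\]
its truncation in the sense of the functional calculus.

\begin{theo}\label{T1}
Let $(A,B)$ be a stable pair of self-adjoint operators.
\begin{enumerate}
\item[\rm(i)] For every $h\in\gH$ the limit
\begin{equation}\label{2.2}
\gc[h]:=\lim_{N\to\infty}\bigl((A_N+B_N)h,h\bigr)\in[-b\|h\|^2,+\infty]
\end{equation}
exists. On the set where it is finite, $\gc$ is a closed quadratic form.
\end{enumerate}
Let $\gH_0$ be the closure of this set, $P$ the projection onto $\gH_0$, and $C$
the self-adjoint operator in $\gH_0$ associated with $\gc$.
\begin{enumerate}
\item[\rm(ii)] For $h\in\gH_0$ one has $F(t/n)^nh\to e^{-tC}h$, uniformly for $t$
in bounded subsets of $[0,\infty)$. On the whole space and for $t>0$, the operators
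$\widetilde F(t/n)^n$ converge strongly, and $F(t/n)^n$ weakly, to $e^{-tC}P$.
\item[\rm(iii)] For $h\in\gH_0$ and $T>0$,
\[
\lim_{n\to\infty}\int_{-T}^T
\bigl\|\bigl(e^{-itA/n}e^{-itB/n}\bigr)^nh-e^{-itC}h\bigr\|^2dt=0 .
\]
\end{enumerate}
\end{theo}

\begin{rem}\label{R1}
(i) Stability asks only that one of the products be defined and bounded. No
condition on $\dom(A)\cap\dom(B)$ or on the form domains is imposed. If
$h\in\dom(A)\cap\dom(B)$, polarization of \eqref{2.2} gives $Ch=P(A+B)h$. Hence
$C=\overline{A+B}$ whenever $A+B$ is essentially self-adjoint.

(ii) The lower bound in \eqref{2.2} is Segal's lemma $\|e^{-aC}\|\le\|F(a)\|$, now
valid for every stable pair.

(iii) Semibounded pairs are stable, and for them $C$ is the form sum. In that case
part (ii) is contained in \cite{Ka78}, and part (iii) with $\gH_0=\gH$ is the
theorem of \cite{EN09}. Kato also obtains strong convergence of the unsymmetrized
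products on $\gH_0^\perp$. For general stable pairs we prove only weak convergence
there.
\end{rem}

\section{Proof of Theorem \ref{T1}}

We need three lemmas. The function
$\kappa(\zeta):=\frac{2a}\pi\tan\frac{\pi\zeta}{2a}$ maps $\Sigma$ conformally onto
the right half-plane, and $t\le\kappa(t)=t+O(t^3)$. By Harnack's inequality,
\begin{equation}\label{3.1}
u(t)/\kappa(t)\ \text{ is non-increasing on $(0,a)$ if $u\ge0$ is harmonic in }\Sigma .
\end{equation}
The first lemma is a vector-valued form of the classical Julia--Carath\'eodory
theorem, cf.\ \cite{Sa94}.

\begin{lem}\label{L1}
Let $G:\Sigma\to\gH$ be holomorphic with $\|G\|\le1$.
\begin{enumerate}
\item[\rm(i)] The quantity $\frac2{\kappa(t)}\frac{1-\|G(t)\|}{1+\|G(t)\|}$ is
non-increasing on $(0,a)$. As $t\to+0$ it tends to
$\delta(G):=\lim_{t\to+0}(1-\|G(t)\|)/t\in[0,\infty]$.
\item[\rm(ii)] If $G(t)$ tends weakly to a unit vector $\xi$ as $t\to+0$, then
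$(1-\real(G(t),\xi))/\kappa(t)$ increases to $\delta(G)$.
\item[\rm(iii)] If $G$ and $H$ are two functions as in {\rm(ii)} with the same
$\xi$, then $(1-\real(G(t),H(t)))/t\to\delta(G)+\delta(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r\in(0,a)$ choose a unit vector $e_r$ with $(G(r),e_r)=\|G(r)\|$, and put
$g:=(G,e_r)$. By the maximum principle $g$ omits the value $-1$. The harmonic
function $\real\frac{1-g}{1+g}=\frac{1-|g|^2}{|1+g|^2}$ is at least
$\frac{1-\|G\|}{1+\|G\|}$, with equality at $r$. Thus \eqref{3.1} gives (i).

The quotient in (ii) is monotone by \eqref{3.1}, and its limit is clearly at least
$\delta(G)$. For $r<t$, \eqref{3.1} also gives
\[
\frac{1-\real(G(t),e_r)}{\kappa(t)}\le\frac{1-\|G(r)\|}{\kappa(r)} .
\]
As $r\to+0$ we have $e_r\to\xi$, and the opposite inequality follows.

For (iii) we use
\[
2-2\real(G,H)=(1-\|G\|^2)+(1-\|H\|^2)+\|G-H\|^2 .
\]
This settles the case $\delta(G)+\delta(H)=\infty$. Otherwise the same identity
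with $\xi$ in place of $H$ shows, by (ii), that $\|G(t)-\xi\|^2=o(t)$. The same is
true of $H$, so the last term is $o(t)$.
\end{proof}

Next we show that for holomorphic contractions Chernoff's product formula requires
no hypothesis on the derivative at the origin.

\begin{lem}\label{L2}
Let $F$ be a holomorphic function on $\Sigma$ whose values are contractions in
$\gH$, and let $F(t)\to I$ weakly as $t\to+0$. Then
\[
\gc[h]:=\lim_{t\to+0}t^{-1}\real(h-F(t)h,h)\in[0,\infty]
\]
exists and defines a closed form. With $\gH_0$, $P$, $C$ associated with this form
as above, $F(t/n)^nh\to e^{-tC}h$ for $h\in\gH_0$, uniformly for bounded $t\ge0$.
If $F\ge0$ on $(0,a)$, then $F(t/n)^n\to e^{-tC}P$ strongly for $t>0$.
\end{lem}

\begin{proof}
Put
\[
S_\tau:=\frac{I-F(\tau)}{\kappa(\tau)},\qquad C_\tau:=\real S_\tau,\qquad
R_\tau:=(I+S_\tau)^{-1}.
\]
By \eqref{3.1} the operators $C_\tau\ge0$ increase as $\tau\downarrow0$. By the
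monotone convergence theorem for forms \cite{Si78}, $\gc$ is closed and
$(I+C_\tau)^{-1}\to R:=(I+C)^{-1}P$ strongly.

The imaginary part of $S_\tau$ is controlled by Pick's inequality. Since
$\real(I-F)\ge0$, the Herglotz representation shows that the kernel
$(2I-F(\zeta)-F(\zeta')^*)/(\kappa(\zeta)+\overline{\kappa(\zeta')})$ is
non-negative. In particular,
\[
2\real\frac{((2I-F(\tau)-F(s)^*)h,g)}{\kappa(\tau)+\kappa(s)}
\le(C_\tau h,h)+(C_sg,g),\qquad h,g\in\gH .
\]
Letting $s\to+0$ we get
\begin{equation}\label{3.2}
2\real(S_\tau h,g)\le\real(S_\tau h,h)+\gc[g].
\end{equation}
Given $f\in\gH$, take $h=R_\tau f$ and $g=Rf$. Then $S_\tau h=f-h$ and
$\gc[g]=(f,g)-\|g\|^2$, so \eqref{3.2} reads $\|h-g\|^2\le\real(f,h)-(f,g)$.
Moreover $\real(f,h)=((I+C_\tau)h,h)$, and the Cauchy--Schwarz inequality gives
$\real(f,h)\le((I+C_\tau)^{-1}f,f)$. Therefore
\[
\|R_\tau f-Rf\|^2\le((I+C_\tau)^{-1}f,f)-(Rf,f)\longrightarrow0 .
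\]

The passage from resolvents to powers is standard \cite{Che74,Ka78}; we include
it. Let $f\in\dom(C)$, $\tau=t/n$ and $f_k=e^{-k\tau C}f$. From
$R_\tau(F(\tau)-I)=-\kappa(\tau)(I-R_\tau)$ and
$(I-e^{-\tau C})Rf_k=\tau(I-R)f_k+O(\tau^2)$ we obtain
\begin{align*}
R_\tau\bigl(F(\tau)^n-e^{-tC}\bigr)Rf
&=\sum_{k=0}^{n-1}F(\tau)^{n-1-k}R_\tau\bigl(F(\tau)-e^{-\tau C}\bigr)Rf_k\\
&=\sum_{k=0}^{n-1}F(\tau)^{n-1-k}\bigl(\tau(R_\tau-R)f_k+O(\tau^2)\bigr).
\end{align*}
For bounded $t$ the $f_k$ stay in a compact set, so this tends to zero uniformly.
As $R_\tau$ commutes with $F(\tau)$, the claim follows for the vectors $h=R^2f$,
which are dense in $\gH_0$. Finally, let $F(\tau)\ge0$ and $h\perp\gH_0$. The
inequality $(1-x)^n\le(1+nx)^{-1}$ on $[0,1]$ gives
$\|F(\tau)^nh\|\le\max\{1,1/t\}\|R_\tau h\|\to0$.
\end{proof}

The last lemma expresses the form through $A$ and $B$. It is stated for a single
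vector, because in Section~5 we use it without knowing that the pair is stable.

\begin{lem}\label{L3}
Let $A$ and $B$ be self-adjoint, and let $p_s$ and $q_s$ be the spectral
projections of $A$ and $-B$ for $(-\infty,s]$. Let $\xi\in\gH$. Suppose that
$G:\overline\Sigma\to\gH$ is bounded, weakly continuous, holomorphic in $\Sigma$,
and that $G(iy)=e^{-iyA}e^{-iyB}\xi$ for $y\in\bR$. Then the limits
\[
\lim_{t\to+0}t^{-1}\real(\xi-G(t),\xi)\qquad\text{and}\qquad
\lim_{N\to\infty}\bigl((A_N+B_N)\xi,\xi\bigr)
\]
exist in $(-\infty,\infty]$ and are both equal to
\begin{equation}\label{3.3}
\int_\bR\|(q_s-p_s)\xi\|^2ds-\frac1\pi\real\int_\bR\frac{(G(a+iy),\xi)}{(a+iy)^2}\,dy .
\end{equation}
Furthermore,
\begin{equation}\label{3.4}
\int_\bR\|p_s(I-q_s)\xi\|^2ds\le\frac1{2\pi}\int_\bR\frac{\|G(a+iy)\|^2}{a^2+y^2}\,dy .
\end{equation}
\end{lem}

\begin{proof}
The smallest subspace which contains $\xi$ and reduces $A$ and $B$ is separable,
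and by analyticity it contains the values of $G$. So we may assume that $\gH$ is
separable. Let $f(\zeta):=(\xi-G(\zeta),\xi)$. Integration of
$2f(\zeta)/(\zeta^2-t^2)$ over $\partial\Sigma$ gives
\[
\frac{f(t)}t=\frac1\pi\int_\bR\frac{f(iy)}{y^2+t^2}\,dy
+\frac1\pi\int_\bR\frac{f(a+iy)}{(a+iy)^2-t^2}\,dy .
\]
Take real parts and let $t\to+0$. Since $\int(a+iy)^{-2}dy=0$, the second term
tends to the second term of \eqref{3.3}. By monotone convergence the first one
tends to
\[
\frac1{2\pi}\int_\bR\|e^{-iyB}\xi-e^{iyA}\xi\|^2\frac{dy}{y^2}
=\int_\bR\|(q_s-p_s)\xi\|^2ds\in[0,\infty].
\]
This equality is Plancherel's theorem, applied to each coordinate. Indeed,
$(q_s-p_s)\xi$ vanishes at $\pm\infty$ and its derivative has the Fourier transform
$e^{-iyB}\xi-e^{iyA}\xi$. Thus the first limit equals \eqref{3.3}.

For the second limit we note that $A_N+B_N=\int_{-N}^N(q_s-p_s)\,ds$ and
\[
((q_s-p_s)\xi,\xi)=\|(q_s-p_s)\xi\|^2-2\real(p_s(I-q_s)\xi,\xi).
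\]
It remains to integrate the last term. Define $w\in L^2(\bR,\gH)$ by
\[
w(s):=\frac1{2\pi}\int_\bR e^{-iys}\,\frac{e^{iyA}G(a+iy)}{a+iy}\,dy .
\]
Let $k$ have compact spectral support with respect to $A$, and put
$g(\zeta):=(G(\zeta),e^{\bar\zeta A}k)$, so that $g(iy)=\int e^{iys}d(q_s\xi,k)$.
For $\chi\in C_c^\infty(\bR)$ let $\hat\chi(\zeta):=\int e^{-\zeta s}\chi(s)ds$.
Shifting the line of integration we find
\begin{align*}
\int\chi'(s)((I-q_s)\xi,k)\,ds&=\frac1{2\pi}\int\hat\chi(iy)g(iy)\,dy
=\frac1{2\pi}\int\hat\chi(a+iy)g(a+iy)\,dy\\
&=\int\chi'(s)\,(w(s),e^{a(A-s)}k)\,ds .
\end{align*}
Hence $((I-q_s)\xi,k)-(w(s),e^{a(A-s)}k)$ is a.e.\ constant, and the behaviour at
$+\infty$ shows that the constant is zero. By separability,
\[
p_s(I-q_s)\xi=e^{a(A-s)}p_sw(s)\qquad\text{for a.e. }s .
\]
This proves \eqref{3.4}. The function $v(s):=e^{a(A-s)}p_s\xi$ lies in
$L^2(\bR,\gH)$, and $\int e^{iys}v(s)ds=(a-iy)^{-1}e^{iyA}\xi$. Consequently
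$(p_s(I-q_s)\xi,\xi)=(w(s),v(s))$ is integrable, with integral
$\frac1{2\pi}\int(G(a+iy),\xi)(a+iy)^{-2}dy$.
\end{proof}

We can now prove Theorem \ref{T1}. Lemma \ref{L3} with $G=F(\cdot)h$ shows that the
limit \eqref{2.2} exists and equals $\lim_{t\to+0}t^{-1}\real(h-F(t)h,h)$. In
particular, replacing $A$ by $A+b$ adds $b\|h\|^2$ to $\gc[h]$, so we may assume
$b=0$. Lemma \ref{L2} then gives (i) and the first claim of (ii).

Lemma \ref{L2} also applies to $F(\bar\zeta/2)^*F(\zeta/2)$, which equals
$\widetilde F\ge0$ on the real axis. On a unit vector $h$ its form takes the value
$\lim_{t\to+0}(1-\|F(t/2)h\|^2)/t=\delta(F(\cdot)h)$, which is $\gc[h]$ by
Lemma \ref{L1}(ii). Hence $\widetilde F(t/n)^n\to e^{-tC}P$ strongly. If $h$ and $k$
have compact spectral support with respect to $B$, then
\[
(F(\tau)h,e^{-\tau B/2}k)=(F(\tau/2)e^{-\tau B/2}h,F(\tau/2)k).
\]
By closure, $e^{-\tau B/2}F(\tau)\supset\widetilde F(\tau)e^{-\tau B/2}$. For such
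$h$, $k$ and $\tau=t/n$ it follows that
\[
(F(\tau)^nh,k)=(\widetilde F(\tau)^ne^{-\tau B/2}h,e^{\tau B/2}k)\longrightarrow(e^{-tC}Ph,k).
\]
This completes (ii).

For (iii) we use the device of \cite{Ca05,EN09}: Vitali's theorem gives weak
convergence of boundary values, and a norm identity makes it strong. By density we
may suppose that $h\in\gH_0$ has compact spectral support with respect to $C$. For
large $n$ the functions $g_n(\zeta):=(F(\zeta/n)^nh,e^{\bar\zeta C}h)$ are
continuous and uniformly bounded on $0\le\real\zeta\le2$, and holomorphic inside. By
(ii) and Vitali's theorem they converge to $\|h\|^2$ in the interior. Therefore
\[
\int_\bR g_n(it)e^{-t^2}dt=\int_\bR g_n(1+it)e^{(1+it)^2}dt\longrightarrow\sqrt\pi\,\|h\|^2 .
\]
Since $\|F(it/n)^nh-e^{-itC}h\|^2=2\|h\|^2-2\real g_n(it)$, we obtain (iii).
\hfill$\square$

\section{Products of normal states}

Let $\kM$ be a von Neumann algebra. We use Haagerup's spaces with complex exponents
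\cite{Te81,Ya92}. For $\real\zeta\ge0$, let $L_\zeta$ consist of the measurable
operators affiliated with the modular crossed product of $\kM$ which the dual action
at time $s$ multiplies by $e^{-\zeta s}$. Thus $L_{1/p}=L^p(\kM)$, $L_0=\kM$,
$L_1=\kM_*$, and $L_{1/2}$ is a Hilbert space with $(x,y)=\tr(y^*x)$. For
$x\in L_\zeta$ we write $\|x\|$ for the $L^{1/\real\zeta}$-norm of $|x|$.
H\"older's inequality reads $\|xy\|\le\|x\|\|y\|$, and $\tr$ is cyclic.

A positive normal functional $\varphi$ is identified with its density. Its support
is $\su(\varphi)$, and $\varphi^\zeta\in L_\zeta$ is taken to vanish on the kernel
of $\varphi$. All states are normal. We need four known facts about positive normal
functionals.
\begin{enumerate}
\item[(a)] The map $(\zeta_1,\dots,\zeta_k)\mapsto
\varphi_1^{\zeta_1}\cdots\varphi_k^{\zeta_k}\in L_{1/2}$ is norm continuous on
$\{\real\zeta_j\ge0,\ \sum\zeta_j=1/2\}$ and holomorphic in its relative interior
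\cite{AM82,Ya92}.
\item[(b)] $\|\varphi^\theta-\psi^\theta\|\le\|\varphi-\psi\|^\theta$ for
$0<\theta\le1$ \cite[Appendix]{HN89}.
\item[(c)] The relative modular operator $\Delta_{\varphi,\omega}$ is supported on
$\su(\varphi)L_{1/2}\su(\omega)$. For $\eta,\eta'\in L_{1/2}\su(\omega)$ and
$0\le\real\zeta\le1/2$ one has $\Delta_{\varphi,\omega}^\zeta\eta=\eta'$ if and only
if $\varphi^\zeta\eta=\eta'\omega^\zeta$; see the appendices of \cite{Je18,Hi18}.
\item[(d)] If $\sigma=\rho^{\theta/2}x\rho^{\theta/2}$ is a state, where
$0\le x\in L_{1-\theta}$ and $0<\theta<1$, then
$D(\sigma\|\rho)\le\theta^{-1}\log\|x\|$. This is the bound of the relative entropy
by the sandwiched R\'enyi divergence of order $1/(1-\theta)$ \cite{Je18}.
\end{enumerate}
Here $D$ is Araki's relative entropy. For a state $\omega$ it is
$D(\omega\|\rho)=-(\log\Delta_{\rho,\omega}\,\omega^{1/2},\omega^{1/2})$ if
$\su(\omega)\le\su(\rho)$, and $+\infty$ otherwise. By the spectral theorem and
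Jensen's inequality,
\begin{equation}\label{4.1}
D_{1-\theta}(\omega\|\rho):=-\theta^{-1}\log\tr(\rho^\theta\omega^{1-\theta})
\ \uparrow\ D(\omega\|\rho)\qquad\text{as }\theta\downarrow0 .
\end{equation}
By (b), $D_{1-\theta}$ is jointly norm continuous with values in
$(-\infty,\infty]$. For two states and $\theta\le1/2$ we have
\begin{equation}\label{4.2}
D_{1-\theta}(\omega\|\sigma)\ge-2\log(\sigma^{1/2},\omega^{1/2})
\ge\|\sigma^{1/2}-\omega^{1/2}\|^2\ge\tfrac14\|\sigma-\omega\|^2 .
\end{equation}

\begin{theo}\label{T2}
Let $\varphi_1,\dots,\varphi_m$ be states on $\kM$, and let $\alpha_j>0$ with
$\sum_j\alpha_j=1$. Then the limit
\[
\rho:=\lim_{r\to+0}\bigl|\varphi_1^{\alpha_1r}\cdots\varphi_m^{\alpha_mr}\bigr|^{1/r}
\]
exists in the norm of $\kM_*$, and for every state $\omega$
\begin{equation}\label{4.3}
D(\omega\|\rho)=\sum_{j=1}^m\alpha_jD(\omega\|\varphi_j).
\end{equation}
For $m=2$ one also has
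$(\varphi_1^{\alpha_1/n}\varphi_2^{\alpha_2/n})^n\to\rho$ in norm.
\end{theo}

Identity \eqref{4.3} determines $\rho$. If its right-hand side is identically
infinite, then $\rho=0$. Otherwise its minimum is $-\log\tr\rho$ and is attained
only at $\rho/\tr\rho$. In particular, $\rho$ does not depend on the order of the
factors.

Products of Haagerup densities are unbounded unless they vanish, so
Theorem \ref{T1} does not apply. The role of Lemma \ref{L2} is taken by the next
lemma.

\begin{lem}\label{L4}
Let $a\le1/4$ and $F(r)\in L_r$ for $0<r<a$. Suppose that for every state $\omega$
the function $r\mapsto F(r)\omega^{1/2-r}$ extends to a holomorphic function
$G_\omega:\Sigma\to L_{1/2}$ with $\|G_\omega\|\le1$. Then $\rho_r:=|F(r)|^{1/r}$
converges in norm as $r\to+0$, and the limit $\rho$ satisfies
$D(\omega\|\rho)=\delta(G_\omega)$ for every state $\omega$.
\end{lem}

\begin{proof}
Put $E_r(\omega):=D_{1-2r}(\omega\|\rho_r)$. Since
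$\|G_\omega(r)\|^2=\tr(\rho_r^{2r}\omega^{1-2r})$, we have
$\|G_\omega(r)\|=e^{-rE_r(\omega)}$. Let
$\chi_s(x):=\frac2{\kappa(s)}\tanh\frac{sx}2\le x$. By Lemma \ref{L1}(i), both
$E_r(\omega)$ and $\chi_r(E_r(\omega))$ tend to $\delta(G_\omega)$, and
\begin{equation}\label{4.4}
\chi_s(E_s(\omega))\le E_r(\omega),\qquad0<r<s<a .
\end{equation}

Let $\mu_r:=-\log\tr\rho_r$ and, if $\rho_r\ne0$, $\omega_r:=\rho_r/\tr\rho_r$. Then
$E_r(\omega_r)=\mu_r\ge0$, and \eqref{4.2} gives
\begin{equation}\label{4.5}
E_r(\omega)\ge\mu_r+\tfrac14\|\omega-\omega_r\|^2 .
\end{equation}
Set $\mu:=\liminf_{r\to+0}\mu_r$. If $\mu=\infty$, the lemma holds with $\rho=0$.
Otherwise choose $r_k\to0$ with $\mu_{r_k}\to\mu$, and insert $r=r_k$,
$\omega=\omega_{r_k}$ in \eqref{4.4}. For small $s$ we find that $\rho_s\ne0$ and,
by \eqref{4.5},
\[
\mu_s+\tfrac14\limsup_{k\to\infty}\|\omega_{r_k}-\omega_s\|^2\le\chi_s^{-1}(\mu).
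\]
The right-hand side tends to $\mu$ as $s\to+0$. Hence $\mu_s\to\mu$ and
$\limsup_k\|\omega_{r_k}-\omega_s\|\to0$. So $\omega_s$ satisfies Cauchy's
criterion, and $\rho_s$ converges to some $\rho\ne0$.

For fixed $\theta$ and $2r<\theta$ we have
$E_r(\omega)\ge D_{1-\theta}(\omega\|\rho_r)$. Letting $r\to+0$ and then
$\theta\to+0$ gives $\delta(G_\omega)\ge D(\omega\|\rho)$. For the converse assume
$D(\omega\|\rho)<\infty$. For fixed $\theta$ and small $r$ the states
\[
\sigma_{r,\theta}:=\frac{\rho_r^{\theta/2}\omega^{1-\theta}\rho_r^{\theta/2}}
{\tr(\rho_r^\theta\omega^{1-\theta})}
\]
are well defined. By \eqref{4.4}, \eqref{4.1} and (d),
\[
\chi_s(E_s(\sigma_{r,\theta}))\le E_r(\sigma_{r,\theta})
\le D(\sigma_{r,\theta}\|\rho_r)\le D_{1-\theta}(\omega\|\rho_r).
\]
Let $r\to+0$ and then $\theta\to+0$. By (b) and (a) the states $\sigma_{r,\theta}$
tend to $\omega$, because $\su(\omega)\le\su(\rho)$. Thus
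$\chi_s(E_s(\omega))\le D(\omega\|\rho)$, and it remains to let $s\to+0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (a) and H\"older's inequality, Lemma \ref{L4} applies to
$F(r)=\varphi_1^{\alpha_1r}\cdots\varphi_m^{\alpha_mr}$. Hence $\rho$ exists. Fix
$\omega$, put $\xi=\omega^{1/2}$, and let
\[
G_j(\zeta):=\varphi_j^{\alpha_j\zeta}\cdots\varphi_m^{\alpha_m\zeta}
\omega^{1/2-(\alpha_j+\dots+\alpha_m)\zeta},\qquad
H_j(\zeta):=\varphi_j^{\alpha_j\zeta}\omega^{1/2-\alpha_j\zeta},
\]
with $G_{m+1}\equiv\xi$. Then $D(\omega\|\rho)=\delta(G_1)$ and
$G_1(r)\to\su(\varphi_1)\cdots\su(\varphi_m)\xi$. If
$\su(\omega)\not\le\su(\varphi_j)$ for some $j$, this vector has norm less than one,
and both sides of \eqref{4.3} are infinite.

Otherwise all $G_j(r)$ and $H_j(r)$ tend to $\xi$. By cyclicity,
$(G_j(r),\xi)=(G_{j+1}(r),H_j(r))$. Parts (ii) and (iii) of Lemma \ref{L1} give
$\delta(G_j)=\delta(G_{j+1})+\delta(H_j)$, while
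$\delta(H_j)=\alpha_jD(\omega\|\varphi_j)$ by \eqref{4.1}. This proves \eqref{4.3}.

Finally, let $m=2$ and $r=1/(2n)$. Then
\[
\bigl(\varphi_1^{\alpha_1/n}\varphi_2^{\alpha_2/n}\bigr)^n
=\varphi_1^{2\alpha_1r}\varphi_2^{\alpha_2r}\rho_r^{1-2r}\varphi_2^{\alpha_2r}.
\]
By (b) we may replace $\rho_r$ by $\rho$ with an error $o(1)$. The result is the
product of $\varphi_1^{2\alpha_1r}\varphi_2^{\alpha_2r}\rho^{1/2-(2\alpha_1+\alpha_2)r}$
and $\rho^{1/2-\alpha_2r}\varphi_2^{\alpha_2r}$. Since \eqref{4.3} implies
$\su(\rho)\le\su(\varphi_j)$, both factors tend to $\rho^{1/2}$ by (a).
\end{proof}

\section{Negative powers and unbounded perturbations}

\subsection{The limit of the $\alpha$-$z$-R\'enyi divergences}

Let $\psi$ and $\varphi$ be states. For $0<\alpha<1$ put
$F(r):=\varphi^{(1-\alpha)r}\psi^{\alpha r}$. For $\alpha>1$ let $F(r)$ be the
solution of
\[
\varphi^{(\alpha-1)r}F(r)=\psi^{\alpha r},\qquad F(r)\in\su(\varphi)L_r,
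\]
which is unique if it exists. Then
$Q_{\alpha,z}(\psi\|\varphi)=\tr|F(\frac1{2z})|^{2z}$, with the value $+\infty$ if
there is no solution \cite[Section~2]{HJ24}. For $\alpha>1$ this quantity is
non-increasing in $z\ge\alpha/2$ \cite[Section~5]{HJ24}.

\begin{theo}\label{T3}
Let $\alpha>0$, $\alpha\ne1$. If $\alpha>1$, suppose that
$Q_{\alpha,z}(\psi\|\varphi)<\infty$ for some $z\ge\alpha/2$. Then $|F(r)|^{1/r}$
converges in norm as $r\to+0$, and \eqref{1.2} holds.
\end{theo}

\begin{proof}
For $\alpha<1$ this follows from Theorem \ref{T2}. Let $\beta:=\alpha-1>0$.

\emph{Convergence.} By monotonicity in $z$ there are $b\in\bR$ and
$0<a\le1/(4\alpha)$ such that $F(r)$ exists and $\|F(r)\|\le e^{br}$ for
$0<r\le2a$. We have $\su(\psi)\le\su(\varphi)$ and, by uniqueness,
$F(r)=F(r)\su(\psi)$. Put $F(0):=\su(\psi)$ and
$F(r+iy):=\varphi^{-i\beta y}F(r)\psi^{i\alpha y}$. For a state $\omega$ let
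\[
\xi:=\omega^{1/2},\qquad A:=\beta\log\Delta_{\varphi,\omega},\qquad
B:=-\alpha\log\Delta_{\psi,\omega},
\]
where the logarithms are set equal to zero on the kernels. By (c), the bounded
function $G(\zeta):=F(\zeta)\omega^{1/2-\zeta}$ satisfies
\begin{equation}\label{5.1}
e^{\zeta A}G(\zeta)=\psi^{\alpha\zeta}\omega^{1/2-\alpha\zeta},\qquad0\le\real\zeta\le2a .
\end{equation}
Pair \eqref{5.1} with $e^{-\bar\zeta A}k$, where $k$ has compact spectral support
with respect to $A$. By (a), $G$ is weakly continuous, and holomorphic in the
interior. Lemma \ref{L4}, applied to $e^{-br}F(r)$, shows that $|F(r)|^{1/r}$ has a
limit $\rho$, and $\su(\rho)\le\su(\psi)$.

Let $\su(\omega)\le\su(\psi)$. Then the right-hand side of \eqref{5.1} is
$e^{-\zeta B}\xi$. Lemmas \ref{L4}, \ref{L1}(ii) and \ref{L3} give
\begin{equation}\label{5.2}
D(\omega\|\rho)=\lim_{N\to\infty}\bigl((A_N+B_N)\xi,\xi\bigr).
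\end{equation}
If $D(\omega\|\psi)<\infty$, this equals
$\alpha D(\omega\|\psi)-\beta D(\omega\|\varphi)$. The choice $\omega=\psi$ shows
that $\rho\ne0$, and the infimum in \eqref{1.2} is at least $\mu:=-\log\tr\rho$.

From now on let $\omega=\rho/\tr\rho$, so that $D(\omega\|\rho)=\mu$. We do not
know that $D(\omega\|\psi)$ is finite, and therefore have to approximate $\omega$.

\emph{Regularization.} For $0\le\theta<a$ put
$\eta_\theta:=e^{-\theta B}\xi=\psi^{\alpha\theta}\omega^{1/2-\alpha\theta}$. By (c)
and H\"older's inequality, $\|e^{aA}\eta_\theta\|\le1$,
$\|e^{-aB}\eta_\theta\|\le1$, and $e^{aA}G$ is bounded. For $\theta>0$ the vector
$\eta_\theta$ lies in the domains of $e^{\pm\theta A}$ and $e^{\pm\theta B}$, see
\eqref{5.1}. We claim that
\begin{equation}\label{5.3}
\lim_{\theta\to+0}\bigl((A+B)\eta_\theta,\eta_\theta\bigr)=\mu .
\end{equation}
Lemma \ref{L3} applies to $\eta_\theta$ with the function
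$G_\theta(\zeta):=e^{\theta A}G(\zeta+\theta)$. Since $e^{aA}G$ is bounded,
$G_\theta(a+iy)\to G(a+iy)$ boundedly and in norm. In view of \eqref{3.3} and
\eqref{5.2} it suffices to prove that $(q_s-p_s)\eta_\theta\to(q_s-p_s)\xi$ in
$L^2(ds)$. We write
\[
q_s-p_s=(I-p_s)q_s-p_s(I-q_s).
\]
For the second term convergence follows from \eqref{3.4}, applied to
$\eta_\theta-\xi$.

For the first term let $d_\theta(s):=(I-p_s)q_s\eta_\theta$. The function $d_0$ is
square integrable because $\mu<\infty$. Uniformly in $\theta$,
\[
\|d_\theta(s)\|\le\|(I-p_s)\eta_\theta\|+\|(I-q_s)\eta_\theta\|\le2e^{-as},
\]
so we need only consider a half-line $(-\infty,L)$. We have
$q_s\eta_\theta=e^{\theta s}q_s\xi-\theta\int_{-\infty}^se^{\theta u}q_u\xi\,du$, and
$(I-p_s)q_u\xi=(I-p_s)d_0(u)$ for $u\le s$. Hence
\[
\|d_\theta(s)-e^{\theta s}d_0(s)\|\le\theta\int_{-\infty}^se^{\theta u}\|d_0(u)\|\,du .
\]
By Minkowski's inequality the $L^2(-\infty,L)$-norm of the right-hand side is at
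most $\int_{-\infty}^L\theta e^{\theta u}\sqrt{L-u}\,\|d_0(u)\|\,du$. The functions
$\theta e^{\theta u}\sqrt{L-u}$ have $L^2$-norm $e^{\theta L}/2$ and tend to zero
pointwise, hence weakly. Thus $d_\theta\to d_0$, which proves \eqref{5.3}.

\emph{Passage to states.} Fix $\theta>0$ and put
$\eta:=\eta_\theta/\|\eta_\theta\|$, $\sigma:=\eta\eta^*$ and
$\tilde\sigma:=\eta^*\eta$. Since $\tilde\sigma$ is proportional to
$\omega^{1/2-\alpha\theta}\psi^{2\alpha\theta}\omega^{1/2-\alpha\theta}$, (d) gives
\begin{equation}\label{5.4}
0\le D(\tilde\sigma\|\omega)\le-(1-2\alpha\theta)^{-1}\log\|\eta_\theta\|^2 .
\end{equation}
Let $\eta=u\tilde\sigma^{1/2}$ be the polar decomposition, and let $\nu$ stand for
$\psi$ or $\varphi$. By (c), for small $r>0$,
\[
\tr(\nu^r\sigma^{1-r})=\tr(\nu^r\eta\,\tilde\sigma^{1/2-r}u^*)
=\bigl(\Delta_{\nu,\omega}^r\eta,\ u\tilde\sigma^{1/2-r}\omega^r\bigr).
\]
The vector $u\tilde\sigma^{1/2-r}\omega^r$ tends to $\eta$ by (a), and its scalar
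product with $\eta$ is $\tr(\omega^r\tilde\sigma^{1-r})$. Also
$\Delta_{\nu,\omega}^r\eta=\eta+r\log\Delta_{\nu,\omega}\,\eta+o(r)$. So \eqref{4.1}
yields a sum rule of the kind used in \cite{CF20},
\[
D(\sigma\|\nu)=D(\tilde\sigma\|\omega)-(\log\Delta_{\nu,\omega}\,\eta,\eta).
\]
Thus $D(\sigma\|\psi)<\infty$ and
\[
\alpha D(\sigma\|\psi)-\beta D(\sigma\|\varphi)=D(\tilde\sigma\|\omega)+((A+B)\eta,\eta).
\]
By \eqref{5.3} and \eqref{5.4} this tends to $\mu$ as $\theta\to+0$. Hence the
infimum in \eqref{1.2} equals $\mu$.
\end{proof}

\subsection{Perturbed states}

Of the hypotheses made in \cite{DJP03}, only the integrability condition is needed
to construct a perturbed state by the product formula. Operators affiliated with
$\kM$ act on $L_{1/2}$ from the left. The product $e^{-rV}\varphi^r$ below is
defined by spectral truncation of $V$, as shown in the proof.

\begin{theo}\label{T4}
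Let $\varphi$ be a state and $V$ a self-adjoint operator affiliated with $\kM$ such
that $\varphi(e^{-V})<\infty$. Then
\[
\varphi_V:=\lim_{r\to+0}|e^{-rV}\varphi^r|^{1/r}
\]
exists in norm, $\su(\varphi_V)\le\su(\varphi)$, and
$\varphi_V(I)\le\varphi(e^{-V})$. For every state $\omega$ with
$\su(\omega)\le\su(\varphi)$,
\[
D(\omega\|\varphi_V)=\lim_{N\to\infty}
\bigl((V_N-(\log\Delta_{\varphi,\omega})_N)\,\omega^{1/2},\omega^{1/2}\bigr).
\]
In particular, $D(\omega\|\varphi_V)=D(\omega\|\varphi)+\omega(V)$ for every state
$\omega$ in which the negative part of $V$ has finite expectation.
\end{theo}

\begin{proof}
Let $0\le x\in\kM$ and $0<r<1/2$. The three lines theorem for
$x^\zeta\varphi^\zeta\omega^{1/2-\zeta}$ on $0\le\real\zeta\le1/2$ gives
$\|x^r\varphi^r\omega^{1/2-r}\|\le\varphi(x)^r$ for every state $\omega$. Choosing
$\omega$ proportional to $|x^r\varphi^r|^{1/r}$, we get
$\|x^r\varphi^r\|\le\varphi(x)^r$.

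Let $e_k$ be the spectral projection of $V$ for $[-k,k]$. The bound with
$x=e^{-V}(e_l-e_k)$ shows that $e^{-\zeta V}e_k\varphi^\zeta$ converges in $L_\zeta$
for $0<\real\zeta\le1/4$. The limit $F(\zeta)=e^{-\zeta V}\varphi^\zeta$ obeys
$\|F(\zeta)\|\le\varphi(e^{-V})^{\real\zeta}$ and $F(\zeta)=F(\zeta)\su(\varphi)$.
The bounded function $G(\zeta)=F(\zeta)\omega^{1/2-\zeta}$ satisfies
$e_kG(\zeta)=e^{-\zeta V}e_k\varphi^\zeta\omega^{1/2-\zeta}$. So it is holomorphic
and extends weakly continuously to the imaginary axis. We conclude as in the proof
of \eqref{5.2}, with $A=V$, $B=-\log\Delta_{\varphi,\omega}$ and
$b=\log\varphi(e^{-V})$.
\end{proof}

If $V$ is bounded from below and $\varphi_V\ne0$, then $\varphi_V/\varphi_V(I)$ is
the minimizer of $D(\omega\|\varphi)+\omega(V)$, that is, the perturbed state of
\cite{Do90}.

\subsection{Examples}

\begin{enumerate}
\item Let $X\le Y$ be injective positive self-adjoint operators, the order being
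that of forms. The pair $(-\log X,\log Y)$ satisfies \eqref{2.1} with $a=1/2$ and
$b=0$. Theorem \ref{T1} therefore always defines $\log Y-\log X$ as a non-negative
self-adjoint operator in a subspace.

\item By Hardy's inequality and the previous example, the pair $A=\log|x|$,
$B=\log\sqrt{-\Delta}$ is stable in $L^2(\bR^d)$, $d\ge3$. Both operators have
spectrum $\bR$. The form $\gc$ is finite on Schwartz functions, where it is the form
in the logarithmic uncertainty principle \cite{Be95}. Hence
$(|x|^{-t/n}(-\Delta)^{-t/2n})^n\to e^{-tC}$ strongly.

\item Let $\kN\subset\kM$ be von Neumann algebras with a common cyclic and
separating vector. Their modular operators obey $\Delta_\kM\le\Delta_\kN$. So the
products $(\Delta_\kM^{t/n}\Delta_\kN^{-t/n})^n$ converge in the sense of
Theorem \ref{T1} and define $C=\log\Delta_\kN-\log\Delta_\kM\ge0$ for every such
inclusion. For half-sided modular inclusions the difference is essentially
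self-adjoint \cite{AZ05}, and by Remark \ref{R1} one recovers $2\pi$ times the
generator of translations.

\item Let $e^{-B}$ be of trace class and let $A$ be any self-adjoint operator for
which $e^{-A/2}e^{-B/2}$ is an everywhere defined Hilbert--Schmidt operator. Apply
Theorem \ref{T4} to the algebra of all bounded operators, and identify the limit by
Theorem \ref{T1}. Then $\widetilde F(1/n)^n\to e^{-C}P$ in trace norm, and the
Golden--Thompson inequality
$\operatorname{Tr}e^{-C}\le\|e^{-A/2}e^{-B/2}\|^2_{\rm HS}$ holds with no lower
bound on $A$.
\end{enumerate}

\end{document}
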